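\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\def\endpf{\hfill$\blacksquare$\bigskip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Packing alternating circuits in balanced red-blue graphs,
and the swap distance between graphs with the same degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every balanced red-blue graph with $n$ vertices and $m$ edges decomposes into at least
$m^2/(6n^2)$ alternating circuits. It follows that two graphs on the same $n$ vertices with the same degrees
are never more than $5n^2/24$ swaps apart. Both statements were conjectured by Erd\H{o}s, Kir\'aly and
Mikl\'os. Using a random partition, we also show that the largest possible distance is $(\frac18+o(1))n^2$.
\end{abstract}

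\section{Introduction}
Graphs in this paper are finite and simple, and digraphs have neither loops nor parallel arcs.
A graph whose edges are colored red and blue is {\em balanced} if each vertex is incident with equally many
edges of the two colors. An {\em alternating circuit} is a nonempty closed walk with no repeated edge whose
edges alternate in color, cyclically. It may repeat vertices. By Euler's argument, the edges of a balanced
red-blue graph $G$ can be partitioned into alternating circuits. Let $\nu(G)$ be the largest number of circuits
in such a partition. Since deleting an alternating circuit leaves a balanced graph, $\nu(G)$ is also the largest
number of edge-disjoint alternating circuits in $G$. Let $g(G)$ be the length of a shortest alternating circuit.

Erd\H{o}s, Kir\'aly and Mikl\'os \cite[Conjecture 1]{EKM} conjectured that a balanced red-blue graph with
$n$ vertices and $m>0$ edges satisfies
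$$
\nu(G)\ge \frac{m^2}{6n^2} \qquad\mbox{and}\qquad g(G)\le \frac{3n^2}{m}.
$$
They proved that $\nu(G)\ge 2m/(3n)$ and $g(G)\le 3n/2$, and we know of no later improvement.
For dense graphs these bounds differ from the conjectured ones by a factor of order $n$.
Our main result is the first inequality, for all $n$ and $m$.
\begin{theo}
\label{t1}
Every balanced red-blue graph $G$ with $n$ vertices and $m$ edges has $\nu(G)\ge m^2/(6n^2)$.
\end{theo}
The main step of the proof is a bound on the length of a shortest circuit.
\begin{theo}
\label{t2}
Every balanced red-blue graph $G$ with $n$ vertices and $m\ge 6n$ edges has
$$
g(G)\le \frac{8n^2}{3(m-n)}.
$$
\end{theo}
Theorem \ref{t2} gives the second conjectured inequality whenever $m\ge 9n$. For $m\le 2n$ that inequality
follows from $g(G)\le 3n/2$. We do not prove it for $2n<m<9n$, where Lemma \ref{l32} below gives only
$g(G)\le 12n^2/(3m+n)$.

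The parameter $\nu$ measures distances between graphs with the same degrees. A {\em swap} replaces two edges
$ac,bd$ of a graph with two non-edges $ad,bc$, where $a,b,c,d$ are distinct. If $G_1$ and $G_2$ are two
realizations of a degree sequence on the same labeled vertices, then $G_1$ can be transformed into $G_2$ by
swaps. The least number of swaps needed is denoted $\dist(G_1,G_2)$. Coloring $E(G_1)\setminus E(G_2)$ red and
$E(G_2)\setminus E(G_1)$ blue gives a balanced graph $G$, with $m$ edges, say. Will \cite{Wi} and
Erd\H{o}s, Kir\'aly and Mikl\'os \cite[Theorem 3.6]{EKM} showed that
\begin{equation}
\label{e1}
\dist(G_1,G_2)=\frac m2-\nu(G).
\end{equation}
In terms of $n$ alone, the bound obtained from (\ref{e1}) in \cite{EKM} is $n^2/4-O(n)$, and
Conjecture 2(iv) of that paper proposes the bound $5n^2/24$. As $m\le n^2/2$, this conjecture follows from
Theorem \ref{t1}.
\begin{coro}
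\label{c1}
If $G_1$ and $G_2$ realize the same degree sequence of length $n$ and differ in $m$ edges, then
$$
\dist(G_1,G_2)\le \frac m2-\frac{m^2}{6n^2}\le \frac{5n^2}{24}.
$$
\end{coro}
For large dense graphs we determine the best possible constants.
\begin{theo}
\label{t3}
Every balanced red-blue graph $G$ with $n$ vertices and $m$ edges has $\nu(G)\ge m^2/(2n^2)-o(n^2)$, and the
constant $1/2$ cannot be increased. The maximum of $\dist(G_1,G_2)$ over all pairs of realizations of degree
sequences of length $n$ is $(\frac18+o(1))n^2$.
\end{theo}

Most earlier work concerns bipartite graphs. There (\ref{e1}) is due to Walkup \cite{Wa}, and directing the two
colors in opposite ways turns the problem into one about cycles in Eulerian bipartite digraphs.
Shen and Yuster \cite{ShYu} and Yuster \cite{Yu} bounded distances in this setting by finding directed
$4$-cycles. Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} proved that every feedback arc set of an
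Eulerian digraph with $n$ vertices and $m$ arcs has at least $m^2/(2n^2)+m/(2n)$ arcs, and deduced that the
digraph has a cycle of length at most $6n^2/m$. Lemma \ref{l31} is a fractional, bipartite relative of their
theorem. For short cycles in bipartite digraphs of given minimum outdegree, see \cite{SeSp} and the recent
preprint \cite{Bip}. These results do not give the conjectures above. When $G$ is not bipartite, a directed cycle
of the digraph associated with $G$ may use an edge of $G$ twice, and most of our work goes into avoiding this.

Section 2 is devoted to Theorem \ref{t2}. Theorem \ref{t1} is deduced in Section 3, and Theorem \ref{t3} is
proved in Section 4. Throughout, $k(t)$ is the red degree of a vertex $t$, so that $\sum_t k(t)=m$.
We put $\mu=m/n$ and $q_+=\max\{q,0\}$.

\section{Proof of Theorem \ref{t2}}
We use the standard encoding of alternating walks by a skew-symmetric digraph \cite{GoKa,Tu}.
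The digraph $D$ has two {\em nodes} $(t,\mbox{red})$ and $(t,\mbox{blue})$ over each vertex $t$ of $G$.
A red edge $t_1t_2$ gives an arc from $(t_1,\mbox{red})$ to $(t_2,\mbox{blue})$ and an arc from
$(t_2,\mbox{red})$ to $(t_1,\mbox{blue})$. A blue edge gives two arcs in the same way, with the colors exchanged.
Thus $D$ has $2n$ nodes and $2m$ arcs, and each arc joins nodes of different colors. A node $x$ over $t$ has
indegree and outdegree $k(x):=k(t)$. The other node over $t$ is denoted $x'$.

The {\em mirror} of an arc $a=xy$ is $a'=y'x'$, the other arc that comes from the same edge. Mirroring the arcs
of a walk $W$ from $x$ to $y$ gives a walk $W'$ from $y'$ to $x'$. We write $|W|$ for the length of $W$.
A walk is {\em regular} if it does not contain both an arc and its mirror. A regular directed cycle corresponds to
an alternating circuit of $G$. Hence, with $g=g(G)$,
\begin{equation}
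\label{e2}
\mbox{every nonempty closed regular walk has length at least $g$.}
\end{equation}
Let $d(x,y)$ be the minimum of $g$ and the lengths of the regular walks from $x$ to $y$. Then
$d(x,y)=d(y',x')$. Put $p(x)=1-d(x,x')/g$, so that $0\le p(x)\le 1$.

The function $d$ need not satisfy the triangle inequality. The first lemma provides a substitute.
\begin{lemma}
\label{l21}
{\rm (i)} Let $Q$ be a regular walk from $z$ to $x$ and let $L$ be a regular walk from $x$ to $x'$.
There is a regular walk from $z$ to $x'$ of length at most $|Q|+|L|$ that uses only arcs of $Q$, $L$ and $L'$.\\
{\rm (ii)} Every node $x$ satisfies $p(x)+p(x')\le 1$.
\end{lemma}
{\bf Proof:}\,
(i) Both $L$ and $L'$ lead from $x$ to $x'$. Follow $Q$ until it first meets a node of one of them, and then
follow that one to $x'$. The first part of this walk has no arc of $L$ or $L'$, so the walk is regular.

(ii) We must show that $d(x,x')+d(x',x)\ge g$, and we may assume that both terms are less than $g$.
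Let $L$ be a shortest regular walk from $x$ to $x'$. Write a shortest regular walk from $x'$ to $x$ as an arc $a$
followed by a walk $Q$. The arc $a'$ is not on $Q$. It enters $x$, so it is not on the paths $L$ and $L'$ either.
Therefore $a$, followed by the walk given by (i), is a closed regular walk of length at most
$d(x,x')+d(x',x)$. Now apply (\ref{e2}).
\endpf

Fix a node $r$, called the {\em root}, and put $h(x)=d(r,x)$. For an arc $a=xy$, let $h_a$ be the minimum of $g$
and the lengths of the regular walks from $r$ to $x$ that avoid $a'$. Define
$$
s(a)=h_a+1-h(y), \qquad \sigma(a)=h_a-h(x).
$$
Clearly $\sigma(a)\ge0$. Also $s(a)\ge 0$, since a regular walk to $x$ that avoids $a'$ remains regular when $a$
is appended. As every node has equal indegree and outdegree,
\begin{equation}
\label{e3}
\sum_a s(a)-\sum_a\sigma(a)=\sum_{xy}\bigl(1+h(x)-h(y)\bigr)=2m.
\end{equation}
The terms $\sigma(a)$ are the price of forbidding repeated edges. The next lemma shows that each of them can be
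charged to a few nearby terms $s(b)$.
\begin{lemma}
\label{l22}
Let $a=xy$ be an arc with $\sigma(a)>0$. Then:\\
{\rm (i)} $x'\ne r$, and $\sigma$ vanishes on all other arcs leaving $x$;\\
{\rm (ii)} $k(x)\ge2$, $\ h(y')<h(x')<h(x)$, and $\sigma(a)\le p(x')g$;\\
{\rm (iii)} $s(b)\ge\sigma(a)$ for every arc $b\neq a'$ entering $x'$.
\end{lemma}
{\bf Proof:}\,
We have $h(x)<h_a\le g$. A shortest regular walk $P$ from $r$ to $x$ is a path, and it contains $a'=y'x'$.
In the same way, it contains the mirror of every arc leaving $x$ on which $\sigma$ is positive. A path from $r$
does not enter $r$, and enters $x'$ at most once. This proves (i).

Split $P$ at $x'$ into a path $P_1$ from $r$ to $x'$ and a path $L$ from $x'$ to $x$. The first arc of $L$ and the
mirror of its last arc both leave $x'$. They are distinct because $L$ is regular, so $k(x)\ge 2$.
By Lemma \ref{l21}(i), $|P_1|+|L|=h(x)\le h(x')+|L|$. Hence $|P_1|=h(x')$. The last arc of $P_1$ is $y'x'$, so
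$h(y')<h(x')<h(x)$. Moreover, $\sigma(a)\le g-|L|\le p(x')g$. This proves (ii).

Since $\sigma(a)=h_a-h(x')-|L|$ and $s(b)=h_b+1-h(x')$, part (iii) says that
$$
h_a\le h_b+1+|L|.
$$
This is clear if $h_b+1\ge g$. Otherwise there is a regular walk $Q$ of length $h_b+1<g$ that starts at $r$ and
ends with $b$. By (\ref{e2}) it is a path, so it does not contain $a'$. The path $L$ contains neither $a$ nor $a'$,
so $a'$ is on neither $L$ nor $L'$. Lemma \ref{l21}(i), applied to $Q$ and $L$, gives a regular walk from $r$ to
$x$ that avoids $a'$ and has length at most $h_b+1+|L|$.
\endpf

Let $\alpha(x)=1/(k(x)-1)$ if $k(x)\ge2$, and let $\alpha(x)=0$ otherwise. We define weights $w_r$ on the arcs as
follows. Start with $s$. For every arc $a=xy$ with $\sigma(a)>0$, subtract $\alpha(x)\sigma(a)$ from each of the
$k(x)-1$ arcs other than $a'$ that enter $x'$. By (\ref{e3}),
\begin{equation}
\label{e4}
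\sum_b w_r(b)=2m.
\end{equation}
By Lemma \ref{l22}, an arc $b$ entering a node $z$ is charged at most once, and it loses at most
$\alpha(z)\min\{s(b),p(z)g\}$. Since $\alpha(z)\le1$, it follows that $w_r\ge0$, and that for every real $q$,
\begin{equation}
\label{e5}
s(b)\ge q \quad\Longrightarrow\quad w_r(b)\ge q-\alpha(z)\min\{q,\ p(z)g\}\ge (1-\alpha(z))q.
\end{equation}
An arc $b$ entering $r$ is not charged, so by (\ref{e2}) it has
\begin{equation}
\label{e6}
w_r(b)=h_b+1\ge g.
\end{equation}

We now let the root vary. For an arc $ur$ put $\delta(ur)=(g-1-d(r,u))_+$. An arc and its mirror have the same
value of $\delta$. By (\ref{e6}), $\sigma(ur)\ge\delta(ur)$ when the root is $r$.

A {\em fork} is an ordered triple $(u;r,v)$ in which $r$ and $v$ are distinct out-neighbors of $u$. We call $u$ its
{\em center}. The fork is {\em closed} if $v'r$ (equivalently, $r'v$) is an arc, and {\em open} otherwise.
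Closed forks correspond to monochromatic triangles of $G$. The {\em value} of a fork is
$$
F(u;r,v)=
\begin{cases}
w_r(uv)+w_{v'}(r'u') & \mbox{if the fork is closed,}\\
w_r(uv)+w_{v'}(r'u')+w_r(v'u') & \mbox{if the fork is open.}
\end{cases}
$$
Two different roots are used so that the unknown distance $d(r,v)$ cancels in the following estimate.
\begin{lemma}
\label{l23}
The values of all the forks sum to at most $4mn-2mg$. Each fork satisfies
$$
F(u;r,v)\ge (1-\alpha(u))(g-\eta)-(\alpha(v)-\alpha(u))_+\,p(v)g,
$$
where $\eta=\delta(ur)$ if the fork is closed and $\eta=0$ if it is open.
\end{lemma}
{\bf Proof:}\,
Fix a node $z$. Terms $w_z(b)$ appear in the values of forks in three ways.
\begin{itemize}
\item $b=uv$ for a fork $(u;z,v)$. The head of $b$ has the color of $z$, and its tail is an in-neighbor of $z$.
\item $b=v'u'$ for an open fork $(u;z,v)$. The head of $b$ has the color of $z$, and its tail is not an
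in-neighbor of $z$.
\item $b=r'u'$ for a fork $(u;r,z')$. The head of $b$ does not have the color of $z$.
\end{itemize}
These cases are mutually exclusive. In each of them $b$ determines the fork, and $b$ does not enter $z$.
The first claim follows by summing (\ref{e4}) over the $2n$ roots and using (\ref{e6}).

Now fix a fork $(u;r,v)$. With root $r$ we have
$$
s(uv)\ge h(u)+1-h(v)\ge g-\delta(ur)-d(r,v).
$$
By (\ref{e5}) if the right-hand side is nonnegative, and by $w_r\ge0$ otherwise,
$$
w_r(uv)\ge (1-\alpha(u))\bigl(g-\delta(ur)-d(r,v)\bigr)-(\alpha(v)-\alpha(u))_+\,p(v)g.
$$
With the same root, Lemma \ref{l22}(iii) gives $s(v'u')\ge\sigma(ur)\ge\delta(ur)$, and hence
$$
w_r(v'u')\ge(1-\alpha(u))\,\delta(ur).
$$
With root $v'$ we have $h(u')=1$, so $s(r'u')\ge d(v',r')=d(r,v)$. Hence
$$
w_{v'}(r'u')\ge(1-\alpha(u))\,d(r,v).
$$
Adding the relevant inequalities proves the second claim.
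\endpf

\begin{lemma}
\label{l24}
If $(u;r,v)$ is a closed fork, then $\delta(ur)+\delta(uv)\le p(u')g$.
\end{lemma}
{\bf Proof:}\,
By symmetry we may assume that $\delta(ur)>0$. Take $u'$ as the root. Then $\sigma(r'u')\ge\delta(ur)>0$, so
Lemma \ref{l22}(ii) gives $h(u)<h(r)<h(r')$. Since $g-h(u)=p(u')g$, it suffices to show that
$\delta(ur)+\delta(uv)\le g-h(r)$.

If $\delta(uv)=0$, this follows from $\delta(ur)=g-1-h(r')$. Otherwise $\sigma(v'u')>0$, and
Lemma \ref{l22}(i) shows that $\sigma(v'r)=0$. Applying Lemma \ref{l22}(iii) with $a=r'u'$ and $b=v'r$, we get
$$
\delta(ur)\le s(v'r)=h(v')+1-h(r)=g-\delta(uv)-h(r).
$$
\endpf

\noindent
{\bf Completing the proof of Theorem \ref{t2}.}
Let $t$ be a vertex with $k=k(t)\ge2$. There are $2k(k-1)$ forks centered at the two nodes over $t$. Let $F(t)$
be their total value. By Lemma \ref{l24} and Lemma \ref{l21}(ii), their numbers $\eta$ sum to at most
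$\binom k2g$. Lemma \ref{l23} therefore gives
\begin{equation}
\label{e7}
\frac{F(t)}{g}\ge (k-1)\left(\frac32\,k\Bigl(1-\frac1{k-1}\Bigr)-\sum_{uv}(\alpha(v)-\alpha(u))_+\,p(v)\right),
\end{equation}
where the sum is over the $2k$ arcs $uv$ with $u$ over $t$.

Put $\gamma=1/(\mu-1)$, $Z=3(\mu-1)$ and $\zeta=\min\{k-1,Z\}$. Since $F(t)\ge0$, inequality (\ref{e7}) remains
true when its leading factor $k-1$ is replaced with $\zeta$. Moreover,
$$
\zeta\,(\alpha(v)-\alpha(u))_+\,p(v)\le Z(\alpha(v)-\gamma)_+\,p(v)+\zeta\,(\gamma-\alpha(u))_+.
$$
We sum over $t$, and charge the first term on the right to the vertex below $v$. Each of the nodes $v$ and $v'$ is
entered by $k(v)$ arcs, and $p(v)+p(v')\le1$. So that vertex is charged at most $Zk(v)(\alpha(v)-\gamma)_+$.
By the first part of Lemma \ref{l23},
$$
\frac{4mn}{g}\ge\sum_t f(k(t)),
$$
where $f(k)=2k$ for $k\le1$, and for $k\ge2$, with $\alpha=1/(k-1)$,
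$$
f(k)=2k+\frac32\,\zeta k(1-\alpha)-Zk(\alpha-\gamma)_+-2\zeta k(\gamma-\alpha)_+.
$$

We claim that $f(k)\ge \ell(k):=3\mu k-\frac32\mu(\mu+1)$ for every integer $k\ge0$. Recall that $\mu\ge6$.
For $k\le1$ we have $\ell(k)<0$. For $2\le k\le 3\mu-2$ we have $\zeta=k-1$, and so
$$
2k+\frac32\,\zeta k(1-\alpha)-\ell(k)=\frac32(k-\mu)^2-(k-\mu)+\frac\mu2.
$$
If $2\le k\le\mu$, put $j=\mu-k$. Then
$$
f(k)-\ell(k)=\frac32j^2+j+\frac\mu2-\frac{3k}{k-1}\,j.
$$
For $k=2$ this is at least $\frac32j^2-5j$, which is positive since $j\ge4$. For $k\ge3$ it is at least
$\frac32j^2-\frac72j+3>0$. If $\mu<k\le3\mu-2$, put $j=k-\mu$. Then
$$
f(k)-\ell(k)=\frac32j^2-j+\frac\mu2-\frac{2j(\mu+j)}{\mu-1}\ge\frac{11}{10}j^2-\frac{17}5j+3>0.
$$
Finally, if $k>3\mu-2$ then $\zeta=Z$, and
$$
\frac{f(k)}k=2+Z\Bigl(\frac32+\frac\alpha2-2\gamma\Bigr)\ge\frac{9\mu-17}2\ge3\mu.
$$
This proves the claim. Consequently,
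$$
\frac{4mn}g\ge\sum_t\ell(k(t))=\frac32(\mu-1)m,
$$
that is, $g\le 8n/(3(\mu-1))=8n^2/(3(m-n))$.
\endpf

\section{Proof of Theorem \ref{t1}}
We remove shortest alternating circuits one at a time. For this we also need a bound on $g(G)$ when $\mu$ is
small. It comes from the following lemma, which is stated with lengths and an error term because it is used again
in Section 4. For a digraph $H$ with outdegrees $d^+(v)$ and indegrees $d^-(v)$, let
$\beta(H)=\frac12\sum_v|d^+(v)-d^-(v)|$.
\begin{lemma}
\label{l31}
Let $H$ be a bipartite digraph with $N$ vertices. Suppose that its arcs have nonnegative lengths, with total
length $C$, and that every directed cycle has length at least $1$. Then
$$
C\ge\frac1{2N}\sum_v\bigl(d^+(v)^2+d^-(v)^2\bigr)-\beta(H).
$$
\end{lemma}
{\bf Proof:}\,
Let $c(uv)$ be the length of the arc $uv$, and let $\rho(r,v)$ be the minimum of $1$ and the distance from $r$ to
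$v$. For each $r$, the numbers $s_r(uv)=c(uv)+\rho(r,u)-\rho(r,v)$ are nonnegative, and
$$
\sum_{uv}s_r(uv)=C+\sum_v\rho(r,v)\bigl(d^+(v)-d^-(v)\bigr)\le C+\beta(H).
$$
Every arc $ur$ has $s_r(ur)=c(ur)+\rho(r,u)\ge1$. Hence, if $r$ and $v$ are distinct out-neighbors of $u$, then
$$
s_r(uv)\ge 1-\rho(r,v)+c(uv)-c(ur).
$$
If $r$ and $v$ are distinct in-neighbors of $u$, then
$$
s_r(vu)\ge\rho(r,v)+c(vu)-c(ru).
$$
For a fixed $r$, the arcs in these three estimates are all distinct, because $H$ is bipartite.

Let $A^+$ be the sum of $\rho(r,v)$ over the ordered triples $(u,r,v)$ in which $r$ and $v$ are distinct
out-neighbors of $u$. Define $A^-$ in the same way with in-neighbors. When the estimates are summed over all $r$,
the differences of arc lengths cancel in pairs. We obtain
$$
N(C+\beta(H))\ge\sum_u d^+(u)^2-A^++A^-.
$$
Reversing all the arcs preserves $C$ and $\beta(H)$, exchanges $d^+$ with $d^-$, and exchanges $A^+$ with $A^-$.
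The lemma follows by averaging the inequalities for $H$ and for its reverse.
\endpf

We use two facts from \cite[Theorem 3.4]{EKM} about a decomposition of $G$ into $\nu(G)$ alternating circuits.
Each circuit in it has length at most $3n/2$. Also, for each circuit of length $l$ in it, there are at least $l/3$
vertices that the circuit visits exactly once.
\begin{lemma}
\label{l32}
Every balanced red-blue graph $G$ with $n$ vertices and $m>0$ edges has $g(G)\le 4n/(\mu+\frac13)$.
\end{lemma}
{\bf Proof:}\,
Take a decomposition into $\nu(G)$ alternating circuits, and choose a direction for each circuit uniformly and
independently. A directed circuit corresponds to a closed walk in the digraph $D$ of Section 2. The union $H$ of
these walks is a bipartite digraph on the $2n$ nodes, with $m$ arcs and with $\beta(H)=0$. It contains exactly one
arc from each mirror pair, so its directed cycles are regular and have at least $g(G)$ arcs.

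Write the outdegrees in $H$ of the red and blue nodes over $t$ as $(k(t)+\xi_t)/2$ and $(k(t)-\xi_t)/2$.
Reversing a circuit changes the sign of its contribution to $\xi_t$, and this contribution is $\pm1$ if the circuit
visits $t$ exactly once. So the expectation of $\xi_t^2$ is at least the number of circuits that visit $t$ exactly
once. We may therefore fix directions for which $\sum_t\xi_t^2\ge m/3$. Lemma \ref{l31}, with all lengths equal to
$1/g(G)$, and the Cauchy--Schwarz inequality give
$$
\frac m{g(G)}\ge\frac1{4n}\sum_t\bigl(k(t)^2+\xi_t^2\bigr)\ge\frac m{4n}\Bigl(\mu+\frac13\Bigr).
$$
\endpf

\noindent
{\bf Completing the proof of Theorem \ref{t1}.}
For $x>1$ define the strictly increasing functions
$$
\phi_j(x)=x-\frac4{x+1/3}\quad(2\le j\le6),\qquad \phi_j(x)=x-\frac8{3(x-1)}\quad(j\ge7).
$$
Let $b_j=\sqrt{6j}$ for $j\ge8$, and let $b_1,\ldots,b_7$ be as in the following table, whose last row is rounded
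down.
$$
\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\ \hline
b_j&1.5&2.79&3.77&4.59&5.31&5.95&6.45&\sqrt{48}\\
\phi_j(b_j)& &1.509&2.795&3.777&4.601&5.313&5.960&6.478
\end{array}
$$
Then $b_j^2\le6j$ for all $j$. We also have $\phi_j(b_j)\ge b_{j-1}$ for all $j\ge2$. For $j\le8$ this is shown in
the table. For $j\ge9$ put $y=b_j-1$. The required inequality $\phi_j(b_j)^2\ge b_j^2-6$ is equivalent to
$3y^2-24y+32\ge0$, which holds since $y\ge\sqrt{54}-1>4+4/\sqrt3$.

We show by induction on $j\ge1$ that $\nu(G)\le j$ implies $\mu\le b_j$. For $j=1$ this is the bound $3n/2$ quoted
above. Let $j\ge2$, and suppose that $\nu(G)\le j$ and $\mu>b_j$. Delete the edges of a shortest alternating
circuit, keeping all $n$ vertices. The remaining graph is balanced and has at most $j-1$ edge-disjoint alternating
circuits. By induction, $\mu-g(G)/n\le b_{j-1}$. On the other hand, by Lemma \ref{l32} if $j\le6$, and by
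Theorem \ref{t2} if $j\ge7$,
$$
\mu-\frac{g(G)}n\ge\phi_j(\mu)>\phi_j(b_j)\ge b_{j-1},
$$
a contradiction.

The theorem is trivial when $m=0$. Otherwise, taking $j=\nu(G)$ gives $m^2/n^2\le b_j^2\le6\nu(G)$.
\endpf

\section{Proof of Theorem \ref{t3}}
We split $G$ at random into bipartite pieces that are almost balanced, a reduction used by Yuster \cite{Yu} for
regular tournaments. In each piece, Lemma \ref{l31} provides a large fractional packing of cycles.

For a digraph $H$, let $\nu_c(H)$ be the largest number of arc-disjoint directed cycles. Let $\nu_c^*(H)$ be the
largest total of nonnegative weights on the directed cycles such that the cycles through each arc have total weight
at most $1$. By linear programming duality, $\nu_c^*(H)$ is the smallest total length $C$ allowed by the
hypothesis of Lemma \ref{l31}.
\begin{lemma}[Nutov and Yuster \cite{NuYu}]
\label{l41}
Every digraph $H$ with at most $n$ vertices satisfies $\nu_c(H)\ge\nu_c^*(H)-o(n^2)$. \endpf
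\end{lemma}

\noindent
{\bf Completing the proof of Theorem \ref{t3}.}
Fix an integer $q\ge2$ and let $n$ be large. Put each vertex of $G$ into one of $q$ classes $V_1,\ldots,V_q$,
uniformly and independently. We require that every $|V_i|$ is within $n^{2/3}$ of $n/q$. We also require that for
every vertex $t$ and every $i$, the numbers of red and of blue neighbors of $t$ in $V_i$ are within $n^{2/3}$ of
$k(t)/q$. By Hoeffding's inequality, each of these $q(2n+1)$ conditions fails with probability at most
$2\exp(-2n^{1/3})$. So we may fix a partition that satisfies all of them.

For $i<j$, form a bipartite digraph $H_{ij}$ from the edges between $V_i$ and $V_j$, by directing the red ones
toward $V_j$ and the blue ones toward $V_i$. Its directed cycles are alternating circuits of $G$. The indegree and
outdegree of a vertex $t$ in $H_{ij}$ are within $n^{2/3}$ of $k(t)/q$. Hence their squares are at least
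$k(t)^2/q^2-2n^{5/3}$, and $\beta(H_{ij})\le n^{5/3}$. By Lemma \ref{l31},
$$
\nu_c^*(H_{ij})\ge\frac1{2(n/q+n^{2/3})}\sum_{t\in V_i\cup V_j}\frac{k(t)^2}{q^2}-3n^{5/3}.
$$
The digraphs $H_{ij}$ use disjoint sets of edges, and each vertex lies in $q-1$ of them. By Lemma \ref{l41},
$$
\nu(G)\ge\sum_{i<j}\nu_c(H_{ij})\ge\Bigl(1-\frac1q\Bigr)\frac1{2n}\sum_tk(t)^2-o(n^2)
\ge\Bigl(1-\frac1q\Bigr)\frac{m^2}{2n^2}-o(n^2).
$$
As $q$ is arbitrary, $\nu(G)\ge m^2/(2n^2)-o(n^2)$. Together with (\ref{e1}), this gives
$$
\dist(G_1,G_2)\le\frac m2-\frac{m^2}{2n^2}+o(n^2)\le\frac{n^2}8+o(n^2).
$$

It remains to show that both constants are best possible. For integers $a,l\ge2$, take disjoint sets
$U_1,\ldots,U_l$ of size $a$. Join $U_i$ to $U_{i+1}$ by a complete bipartite graph minus a perfect matching,
colored red for odd $i$ and blue for even $i$. Make $U_1$ a blue clique, and make $U_l$ a clique in the color that
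is not used between $U_{l-1}$ and $U_l$. Every vertex of the resulting graph $G(a,l)$ has $a-1$ edges of each
color, so $n=al$ and $m=(a-1)n$.

For $i>1$, an alternating circuit that visits $U_i$ also visits $U_{i-1}$. Thus every alternating circuit visits
$U_1$, and uses a blue edge inside $U_1$. Therefore
$$
\nu(G(a,l))\le\binom a2=\frac{m^2}{2n^2}+\frac m{2n}.
$$
Fixing $l$ and letting $a$ grow shows that the constant $1/2$ cannot be increased. By (\ref{e1}), the red graph and
the blue graph of $G(a,2)$ are at distance at least $\binom a2=n(n-2)/8$. For odd $n$, add an isolated vertex.
\endpf

We note that the other three parts of Conjecture 2 of \cite{EKM} are now decided as well. Let $e$ be the number of
edges in a realization of $(d_1,\ldots,d_n)$, and let $m^*=\sum_i\min\{d_i,n-d_i\}$, so that $m\le m^*\le 2e$.
Part (iii) states that $\dist(G_1,G_2)\le e(1-e/(3n^2))$, and this follows from Corollary \ref{c1}.
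Parts (i) and (ii) propose the bounds $\frac m2(1-e/(3n^2))$ and $\frac{m^*}2(1-e/(3n^2))$. By
Corollary \ref{c1}, both hold with $m$ in place of $e$ (the two quantities are denoted by the same letter in
\cite{EKM}). With $e$, as printed, they are false. Part (i) fails for two realizations at distance $1$.
Part (ii) fails, for large $l$, for the complements of the red and blue graphs of $G(7,l)$. Their distance is at
least $3n-21$, while the proposed bound is $(35n+49)/12$.

\end{document}
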